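\documentclass[12pt]{amsart}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Theorem \ref{thm:arb}}
\newtheorem*{thmB}{Theorem \ref{thm:reduction}}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cone}{\mathcal{C}}

\begin{document}

\title{Conway sums, $q$-integers and Fox's trapezoidal conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Fox's trapezoidal conjecture, together with its refinement by Hirasawa and Murasugi, for all alternating arborescent links with arbitrary orientation. The main tool is a gluing theorem for alternating tangles. It also reduces both conjectures, for all alternating links, to diagrams obtained from polyhedra by inserting coherent twists.
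\end{abstract}

\maketitle

\section{Introduction}

This paper studies the shape of the Alexander polynomial when two alternating tangles are glued along their four endpoints, an operation called a \emph{Conway sum}.

Let $L$ be an oriented non-split alternating link. By theorems of Crowell and Murasugi (\cite{Cr}, \cite{Mu58}), its Alexander polynomial is, up to a unit,
\[
\Delta_L(t)\doteq a_0-a_1t+a_2t^2-\cdots+(-1)^da_dt^d,\qquad a_j=a_{d-j}>0.
\]
The first part of the following conjecture was posed by Fox in 1962. The second part, which involves the signature $\sigma(L)$, is due to Hirasawa and Murasugi. We state both for links.

\begin{conj}[\cite{Fox}, \cite{HM}]\label{conj:main}
There is an integer $0\le m\le d/2$ such that
\begin{enumerate}
\item[(F)] $a_0<a_1<\cdots<a_m=\cdots=a_{d-m}>\cdots>a_d$,
\item[(HM)] $d-2m\le|\sigma(L)|$.
\end{enumerate}
\end{conj}

It is convenient to read these conditions in the basis of symmetric $q$-integers $[n]=(q^n-q^{-n})/(q-q^{-1})$.

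\begin{example}\label{ex:817}
The knot $8_{17}$ has signature $0$ and coefficients $1,4,8,11,8,4,1$, so that
\[
\sum_j a_jq^{6-2j}=[7]+3[5]+4[3]+3[1].
\]
Condition (F) says that the multiplicities on the right are positive and that no index is skipped. Condition (HM) says that $[\,|\sigma|+1\,]$ is one of the terms.
\end{example}

Hartley \cite{Ha} proved (F) for two-bridge knots. Murasugi \cite{Mu85} extended this to the alternating algebraic knots that bound a suitable plumbing of twisted annuli along a tree. Knots of genus two were treated in \cite{OS} and \cite{Jo}, and some families of closed $3$-braids in \cite{AC}. Hafner, M\'esz\'aros and Vidinas settled the case of special alternating links, those with an alternating diagram whose crossings all have the same sign.

\begin{thm}[\cite{HMV}]\label{thm:HMV}
For a non-split special alternating link, the sequence $a_0,\ldots,a_d$ is log-concave. In particular, it satisfies \textup{(F)}.
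\end{thm}

Azarpendar, Juh\'asz and K\'alm\'an \cite{AJK} went on to prove (F) for certain diagrammatic plumbings of special alternating links, and obtained partial results on (HM). For two-bridge knots, (HM) is a theorem of Chen \cite{Ch}.

\emph{Arborescent} links are the boundaries of plumbings of twisted bands along a tree, where M\"obius bands are allowed as well as annuli. They include the two-bridge, pretzel and Montesinos links. We settle both conjectures for this whole class.

\begin{thmA}
Every prime non-split alternating arborescent link, with any orientation, satisfies \textup{(F)} and \textup{(HM)}. More generally, so does every link with a connected alternating diagram whose Tait graph does not have the wheel with four spokes as a minor.
\end{thmA}

The four ends of an oriented tangle follow one of two patterns. If incoming and outgoing ends alternate, as they do in an oriented plumbing, the gluing formula has no subtraction. If the two incoming ends are adjacent, it does. We handle the second pattern by encoding a tangle as one non-symmetric Laurent polynomial (Section~\ref{sec:gluing}) and cutting that polynomial into shifted $q$-integers (Section~\ref{sec:blocks}).

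The argument applies to arbitrary alternating tangles. Call a diagram \emph{stable} if Conjecture~\ref{conj:main} holds for every connected diagram obtained from it by replacing its crossings with coherent twists. In Section~\ref{sec:conway} we prove the following reduction.

\begin{thmB}
Let $\mathcal G$ be a minor-closed family of planar graphs. Suppose that every alternating diagram whose Tait graph is a simple $3$-connected member of $\mathcal G$ is stable. Then every connected alternating diagram with Tait graph in $\mathcal G$ is stable.
\end{thmB}

For arborescent links, the only $3$-connected graph to consider is $K_4$. We treat it in Section~\ref{sec:arb} with a trace identity for $2\times2$ matrices. We do not prove Conjecture~\ref{conj:main} for all alternating links, and the last section describes what is left.

\section{Preliminaries and Notation}

\subsection{Alternating Diagrams}

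All diagrams are oriented and drawn on the sphere. They need not be reduced. At a crossing, a \emph{side corner} is a corner between an incoming end and an outgoing end. A \emph{shaded diagram} is a diagram with a checkerboard shading such that a crossing is positive exactly when its two side corners are shaded. A connected diagram has such a shading if and only if it is alternating. Its \emph{Tait graph} has a vertex for each shaded region and an edge for each crossing.

For a shaded diagram $D$, let $n_+(D)$ be the number of positive crossings. Let $\chi(D)$ be the sum of the Euler characteristics of the shaded regions, and set
\[
s(D)=n_+(D)-\chi(D)+1,\qquad \Gamma(D)=\mathrm i^{-s(D)}\,\nabla_D\big(\mathrm i(q+q^{-1})\big).
\]
Here $\mathrm i^2=-1$, and $\nabla$ is the Conway polynomial, with $\nabla_+-\nabla_-=z\nabla_0$. If $D$ is disconnected, then $\Gamma(D)=0$. If $D$ is connected, we use two classical facts.
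\begin{itemize}
\item The signature of the link is $-s(D)$ (\cite{GL}, \cite{Tr}).
\item If $D$ has $c$ crossings and $S$ Seifert circles, then $d=c-S+1$ (\cite{Cr}, \cite{Mu58}).
\end{itemize}
Seifert's algorithm thus gives a Seifert matrix of size $d$, whose symmetrization is non-singular because $\Delta(-1)\ne0$. It follows that $|s|\le d$, that $s\equiv d\pmod 2$, and that $\nabla_D(2\mathrm i)=\mathrm i^{s}|\Delta(-1)|$. Our substitution amounts to $t=-q^2$, so
\begin{equation}\label{eq:gamma}
\Gamma(D)=\sum_{j=0}^d a_jq^{d-2j}=\sum_{0\le j\le d/2}(a_j-a_{j-1})\,[d+1-2j],\qquad a_{-1}=0.
\end{equation}

\subsection{Good Polynomials}

A polynomial $f\in\ZZ[q,q^{-1}]$ that is invariant under $q\mapsto q^{-1}$ has a unique expansion $f=\sum_{n\ge1}c_n[n]$. Its \emph{support} is the set $\{n:c_n\neq0\}$. A \emph{range} is a non-empty set of the form $\{l,l+2,\ldots,h\}$.

\begin{defn}
For $s\in\ZZ$, we call $f$ \emph{$s$-good} if $f=0$, or if all $c_n$ are non-negative and the support is a range containing $|s|+1$. A shaded diagram $D$ is \emph{good} if $\Gamma(D)$ is $s(D)$-good.
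\end{defn}

By Equation~\eqref{eq:gamma}, a connected shaded diagram is good if and only if its link satisfies (F) and (HM).

The next lemma keeps track of the signature in the known fact that products of trapezoidal polynomials are trapezoidal (compare \cite{Mu85}, \cite{AJK}).

\begin{lemma}\label{lem:good}
A sum of $s$-good polynomials is $s$-good. The product of an $s$-good polynomial and an $s'$-good polynomial is $(s+s')$-good.
\end{lemma}

\begin{proof}
Two ranges with a common element have a range as their union, which gives the first claim. For the second, we use the Clebsch--Gordan rule
\[
[a][b]=[\,|a-b|+1\,]+[\,|a-b|+3\,]+\cdots+[a+b-1]\qquad(a,b\ge1).
\]
Let the two supports have maxima $h$ and $h'$, and take $a$ and $b$ in them. If $[n]$ occurs in $[a][b]$, so do $[n+2],\ldots,[a+b-1]$. Raising $a$ or $b$ by two at a time then produces every index of the same parity up to $h+h'-1$. So the support of the product is a range. Taking $a=|s|+1$ and $b=|s'|+1$ shows that it contains $|s+s'|+1$.
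\end{proof}

Applying the rule twice shows that, for $a,b,c\ge1$, the support of $[a][b][c]$ consists of the $n\equiv a+b+c\pmod2$ with
\begin{equation}\label{eq:triple}
\max(1,\ a-b-c+2,\ b-a-c+2,\ c-a-b+2)\le n\le a+b+c-2.
\end{equation}

\section{Gluing Tangles}\label{sec:gluing}

Suppose that a circle meets a shaded diagram transversally in four points. It cuts the diagram into two tangles, and we write $D=T\cup T'$. Either tangle may be replaced by any shaded tangle with the same orientations and shading along the circle. The circle has two shaded arcs, so $\chi(T\cup T')=\chi(T)+\chi(T')-2$. Hence
\begin{equation}\label{eq:exchange}
s(T\cup T')+s(U\cup U')=s(T\cup U')+s(U\cup T').
\end{equation}

The circle has \emph{type I} if incoming and outgoing ends alternate along it. In that case both crossingless tangles $E_0,E_1$ fit on either side. We index them by the way they pair the four points. Thus $E_j\cup E_j$ is disconnected, while $E_0\cup E_1$ and $E_1\cup E_0$ are unknots with $\Gamma=1$ and $s=0$.

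Otherwise the circle has \emph{type II}. In that case the \emph{coherent twists} $Z_k$, $k\ge0$, fit on either side. The tangle $Z_k$ is a two-strand braid with $k$ crossings, both strands running in the same direction. Its crossings have a common sign $\varepsilon=\pm1$, which is fixed by the shading and is the same on both sides of the circle. The diagram $Z_k\cup Z_l$ is the standard diagram of a $(2,k+l)$ torus link, and
\begin{equation}\label{eq:torus}
\Gamma(Z_k\cup Z_l)=[k+l],\qquad s(Z_k\cup Z_l)=\varepsilon(k+l-1).
\end{equation}
Indeed, $(n_+,\chi)$ equals $(k+l,2)$ if $\varepsilon=1$ and $(0,k+l)$ if $\varepsilon=-1$. This includes the case $k=l=0$.

\begin{defn}
For a tangle $T$ of type II and a Laurent polynomial $f$, we set
\[
P_T=\Gamma(T\cup Z_1)-q^{-1}\Gamma(T\cup Z_0),\qquad \partial f=\frac{f(q)-f(q^{-1})}{q-q^{-1}}.
\]
\end{defn}

Note that $P_{Z_k}=q^k$ and $\partial q^k=[k]$, and that $\partial$ commutes with multiplication by symmetric polynomials. In this notation, Conway's tangle calculus \cite{Co} takes the following form.

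\begin{prop}\label{prop:glue}
For circles of type I and type II respectively, we have
\begin{align}
\Gamma(T\cup T')&=\Gamma(T\cup E_1)\,\Gamma(E_0\cup T')+\Gamma(T\cup E_0)\,\Gamma(E_1\cup T'),\label{eq:I}\\
\Gamma(T\cup T')&=\partial(P_TP_{T'}).\label{eq:II}
\end{align}
\end{prop}

\begin{proof}
Let $(U_0,U_1)$ be $(E_0,E_1)$ or $(Z_0,Z_1)$, according to the type. Applied inside $T$, the skein relation reduces $T$ to a $\ZZ[z]$-linear combination of $U_0$, $U_1$ and tangles with a split component. The latter contribute zero. By Equation~\eqref{eq:exchange}, the difference $s(T\cup T')-s(U_j\cup T')$ is independent of $T'$. So there are $\alpha_0,\alpha_1$, depending only on $T$, with
\[
\Gamma(T\cup T')=\alpha_0\,\Gamma(U_0\cup T')+\alpha_1\,\Gamma(U_1\cup T').
\]
We find them by taking $T'=U_0$ and $T'=U_1$. In type I this gives Equation~\eqref{eq:I}.

In type II it gives $\alpha_1=\Gamma(T\cup Z_0)$ and $\alpha_0+[2]\alpha_1=\Gamma(T\cup Z_1)$. Thus the $\alpha_j$ are symmetric and $P_T=\alpha_0+\alpha_1q$. Expanding $T'$ in the same way yields
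\[
\Gamma(T\cup T')=\sum_{j,l\in\{0,1\}}\alpha_j\alpha_l'\,[j+l]=\partial(P_TP_{T'}).\qedhere
\]
\end{proof}

\begin{example}
A twist of $2a+1$ crossings between oppositely directed strands has type II, and $P_T=q+a[2]$. Gluing two such twists gives $\partial\big((q+a[2])(q+b[2])\big)=(a+b+1)[2]$. This is the polynomial of the boundary of an annulus with $a+b+1$ full twists.
\end{example}

\section{Block Decompositions}\label{sec:blocks}

In this section we control the subtraction in Equation~\eqref{eq:II}. No knot theory is involved.

A \emph{block} is a polynomial
\[
B_{u,v}=q^u+q^{u+2}+\cdots+q^v,\qquad u\le v,\quad u\equiv v \ (\mathrm{mod}\ 2),\quad u+v\ge0.
\]
We have $B_{u,v}=q^k[\ell]$, where $k=(u+v)/2$ is the \emph{center} and $\ell=(v-u)/2+1$. For two blocks we therefore get
\[
\partial(B_{u,v}B_{u',v'})=[\ell][\ell'][k+k'].
\]
This is zero if both centers are zero. Otherwise, by Equation~\eqref{eq:triple}, its support consists of the $n\equiv v+v'\pmod2$ with
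\begin{equation}\label{eq:blocksupport}
\max(1,\ u+u',\ 2-u-v',\ 2-u'-v)\le n\le v+v'.
\end{equation}

Consider a polynomial $P=\sum p_iq^i\in\ZZ[q,q^{-1}]$ whose exponents all have the same parity. Indices of $p$ are always taken to have that parity. We write $P\in\cone$ if
\begin{equation}\label{eq:cone}
p_i\ge p_j\qquad\text{whenever } j<i \text{ and } i+j\le0.
\end{equation}

\begin{lemma}\label{lem:cone}
Such a polynomial lies in $\cone$ if and only if it is a sum of blocks. Consequently, if $P,P'\in\cone$, then $\partial(PP')$ is a non-negative combination of the $[n]$.
\end{lemma}

\begin{proof}
If $u\le j<i\le-j$, then $i\le-u\le v$. So $B_{u,v}$ satisfies \eqref{eq:cone}, and so does any sum of blocks of one parity.

Conversely, let $0\neq P\in\cone$. Taking $j$ very negative shows that all $p_i\ge0$. Let $u$ be the lowest exponent of $P$. If $u\ge0$, then each power of $q$ in $P$ is a block. If $u<0$, then $p_i\ge p_u\ge1$ for $u\le i\le-u$, so $P-B_{u,-u}$ has non-negative coefficients. It satisfies \eqref{eq:cone} for $j<u$, since the right side is zero. It also does for $j\ge u$, since both sides have dropped by one. We finish by induction on $P(1)$.
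\end{proof}

Call a block $B_{u,v}$ of the same parity \emph{removable} from $P\in\cone$ if $P-B_{u,v}\in\cone$. Subtracting the block can only violate \eqref{eq:cone} when $i$ lies in the block and $j$ does not. So the block is removable if and only if
\begin{equation}\label{eq:removable}
p_i>p_j\qquad\text{whenever } j<u\le i\le v\text{ and } i+j\le0.
\end{equation}
If $B$ and $B'$ are removable from $P$ and $P'$, then the support of $\partial(PP')$ contains that of $\partial(BB')$. This follows from Lemma~\ref{lem:cone}, as $PP'=BB'+(P-B)B'+P(P'-B')$.

\begin{defn}
For $r\in\ZZ$, a polynomial $P\in\ZZ[q,q^{-1}]$ is \emph{$r$-regular} if there is an integer $M$ with the following property. For every $k\ge0$, the polynomial $\partial(q^kP)$ is non-zero and $(r+k-1)$-good, and its support has maximum $M+k$.
\end{defn}

\begin{lemma}\label{lem:regular}
Let $P$ be $r$-regular. Then $P\in\cone$, the top exponent of $P$ is $M$, and:
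\begin{enumerate}
\item[(a)] We have $2-M\le r\le M$, and $B_{r,M}$ is a removable block.
\item[(b)] If $B_{u,v}$ is removable and $v<M$, then there is a removable block with top exponent $v+2$ whose center is at least that of $B_{u,v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $[n]$ in $\partial(q^kP)$ is $p_{n-k}-p_{-n-k}$. Taking $k$ large shows that $P$ has top exponent $M$ and that all its exponents have the parity of $M$. Goodness also gives $r\equiv M\pmod 2$. The substitution
\[
i=n-k,\qquad j=-n-k
\]
matches the pairs $n\ge1$, $k\ge0$ with the pairs $j<i$, $i+j\le0$. Hence $P\in\cone$. Each support is a range ending at $M+k$, so for such a pair we also have
\begin{equation}\label{eq:spread}
p_i>p_j\ \text{ and }\ i<M\quad\Longrightarrow\quad p_{i+2}>p_{j-2}.
\end{equation}

(a) The case $k=0$ gives $|r-1|+1\le M$, which is the stated inequality. In particular $B_{r,M}$ is a block. Suppose that $j<r\le i\le M$ and $i+j\le0$. Then $n=i+k\ge r+k$ and $n=-j-k\ge2-r-k$. Thus $|r+k-1|+1\le n\le M+k$, so $n$ is in the support of $\partial(q^kP)$. This means that $p_i>p_j$, as \eqref{eq:removable} requires.

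(b) Note that $v\ge0$. Suppose first that $p_{v+2}>p_{-v-2}$. By \eqref{eq:cone}, we then have $p_{v+2}>p_j$ for all $j\le-v-2$. So $B_{u,v+2}$ is removable.

Otherwise $p_{v+2}=p_{-v-2}$. If we had $u+v>0$, then \eqref{eq:removable} would give $p_v>p_{-v}$, contradicting \eqref{eq:spread}. So $u=-v$. Now \eqref{eq:removable} gives $p_v>p_{-v-2}$, and \eqref{eq:spread} gives $p_{v+2}>p_{-v-4}$. For $|i|\le v+2$ and $j\le-v-4$, we conclude that
\[
p_i\ge p_{-v-2}=p_{v+2}>p_{-v-4}\ge p_j.
\]
So $B_{-v-2,v+2}$ is removable.
\end{proof}

\begin{prop}\label{prop:key}
If $P$ is $r$-regular and $P'$ is $r'$-regular, then $\partial(PP')$ is $(r+r'-1)$-good.
\end{prop}

\begin{proof}
Let $M,M'$ be the top exponents, and write $P$ and $P'$ as sums of blocks. Then $\partial(PP')$ is a non-negative combination of terms $[n]$ with $n\le M+M'$ and $n\equiv M+M'\pmod2$.

Let $n$ be in its support. Then $[n]$ occurs in $\partial(B_{u,v}B_{u',v'})$ for two blocks of these sums. Both blocks are removable, and their centers are not both zero. By \eqref{eq:blocksupport}, the support contains $n,n+2,\ldots,v+v'$. Lemma~\ref{lem:regular}(b) lets us raise $v$ or $v'$ by two at a time until they reach $M$ and $M'$, keeping the blocks removable and the sum of the centers positive. At each step, the new value of $v+v'$ lies in the support. So the support is a range.

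Finally, the blocks $B_{r,M}$ and $B_{r',M'}$ are removable and have positive centers. Set
\[
n_0=|r+r'-1|+1=\max(r+r',\,2-r-r').
\]
The inequalities of Lemma~\ref{lem:regular}(a) give
\[
\max(1,\ r+r',\ 2-r-M',\ 2-r'-M)\le n_0\le M+M'.
\]
Since $n_0\equiv M+M'\pmod 2$, it lies in the support by \eqref{eq:blocksupport}.
\end{proof}

\section{Conway Sums}\label{sec:conway}

We can now prove the gluing theorem.

\begin{thm}\label{thm:glue}
A shaded diagram $T\cup T'$ is good in each of the following cases.
\begin{itemize}
\item The circle has type I, and $T\cup E_j$ and $E_j\cup T'$ are good for $j=0,1$.
\item The circle has type II, and $T\cup Z_k$ and $Z_k\cup T'$ are good for all $k\ge0$.
\end{itemize}
\end{thm}

\begin{proof}
In type I, Equation~\eqref{eq:exchange} gives
\[
s(T\cup T')=s(T\cup E_1)+s(E_0\cup T')=s(T\cup E_0)+s(E_1\cup T').
\]
The claim follows from Equation~\eqref{eq:I} and Lemma~\ref{lem:good}.

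In type II, suppose first that $T\cup Z_0$ is disconnected. Then $P_T=\Gamma(T\cup Z_1)$ is symmetric, so $\Gamma(T\cup T')=\Gamma(T\cup Z_1)\Gamma(Z_0\cup T')$. The values of $s$ add, because $s(Z_0\cup Z_1)=0$, and Lemma~\ref{lem:good} applies again. The same argument works if $Z_0\cup T'$ is disconnected.

Now let both be connected. Define $r$ and $r'$ by $s(T\cup Z_0)=\varepsilon(r-1)$ and $s(Z_0\cup T')=\varepsilon(r'-1)$. Equations~\eqref{eq:exchange} and \eqref{eq:torus} give
\[
s(T\cup Z_k)=\varepsilon(r+k-1),\qquad s(T\cup T')=\varepsilon(r+r'-1).
\]
The diagrams $T\cup Z_k$ are connected, and they all have the same number of Seifert circles. So the support of $\Gamma(T\cup Z_k)=\partial(q^kP_T)$ has maximum $M+k$ for some fixed $M$. Hence $P_T$ is $r$-regular. Likewise $P_{T'}$ is $r'$-regular, and Proposition~\ref{prop:key} completes the proof.
\end{proof}

The hypothesis in type II involves twists of every length, so we build them into our induction. A small disc around any crossing contains a copy of $Z_1$.

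\begin{defn}
A \emph{twisting} of a shaded diagram $D$ is obtained by replacing each crossing with a coherent twist $Z_k$, where $k\ge0$ may depend on the crossing. We call $D$ \emph{stable} if all of its twistings are good.
\end{defn}

The \emph{parts} of $T\cup T'$ are the four diagrams $T\cup E_j$, $E_j\cup T'$ in type I, and the two diagrams $T\cup Z_1$, $Z_1\cup T'$ in type II.

\begin{corollary}\label{cor:stable}
A shaded diagram is stable if its parts along some circle are stable, or if it is a connected sum of stable diagrams, or if all its crossings have the same sign.
\end{corollary}

\begin{proof}
For the first claim, apply Theorem~\ref{thm:glue} to each twisting. The diagrams in its hypothesis are twistings of the parts.

The second claim follows from Lemma~\ref{lem:good}, since under connected sums $\Gamma$ is multiplicative and the signature is additive.

For the third, every connected twisting is special, so it satisfies (F) by Theorem~\ref{thm:HMV}. Up to mirror image its crossings are positive. Its Seifert circles then bound the shaded regions, so $s=d$ and (HM) is automatic.
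\end{proof}

\begin{thm}\label{thm:reduction}
Let $\mathcal G$ be a minor-closed family of planar graphs. Suppose that every alternating diagram whose Tait graph is a simple $3$-connected member of $\mathcal G$ is stable. Then every connected alternating diagram with Tait graph in $\mathcal G$ is stable.
\end{thm}

\begin{proof}
Let $D$ have Tait graph $G\in\mathcal G$ with $c$ edges. We use induction on $c$, the case $c=0$ being trivial.

If $G$ is the union of two subgraphs that each have an edge and share only one vertex, then $D$ is a connected sum of smaller diagrams, and we are done. Assume that this is not so. If $c\le3$, then $G$ is a cycle or a set of parallel edges, and with any orientation $D$ has the form $Z_c\cup Z_0$. It is stable by Equation~\eqref{eq:torus}.

Let $c\ge4$. If $G$ is simple and $3$-connected, the hypothesis applies. Otherwise $G$ has two vertices $x,y$ that either separate it or are joined by parallel edges. There is then a circle that meets $G$ only in $x$ and $y$ and has at least two edges on each side. The subgraphs $G_1,G_2$ on its two sides are connected, and both contain $x$ and $y$.

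This circle meets $D$ in four points. The Tait graph of each part is $G_j$, or $G_j$ with $x$ and $y$ identified, or $G_j$ with an extra edge $xy$. The other side contains a path from $x$ to $y$, so these graphs are minors of $G$. They have fewer than $c$ edges. The parts are therefore stable, and so is $D$ by Corollary~\ref{cor:stable}.
\end{proof}

\section{The Case of Arborescent Links}\label{sec:arb}

Every simple $3$-connected graph has a $K_4$ minor. For graphs with no such minor, the hypothesis of Theorem~\ref{thm:reduction} is empty.

\begin{corollary}\label{cor:sp}
Every connected alternating diagram whose Tait graph has no $K_4$ minor is stable.
\end{corollary}

This covers the diagrams that are algebraic in Conway's sense. However, an alternating diagram of an arborescent link need not be algebraic, as the Borromean rings show. We must also treat the Tait graph $K_4$, and we do so with an explicit identity.

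\begin{prop}\label{prop:identity}
Let $D$ be the closure of the braid $\sigma_1^{k_1}\sigma_2^{-k_2}\sigma_1^{k_3}\sigma_2^{-k_4}\sigma_1^{k_5}\sigma_2^{-k_6}$, with all $k_j\ge1$. Set $A=k_1+k_3+k_5$ and $B=k_2+k_4+k_6$. Then $s(D)=A-B$ and
\begin{equation}\label{eq:identity}
\begin{aligned}
\Gamma(D)=[A][B]&+\big([k_1+k_2+1]+[k_1-1][k_2-1]\big)[k_3][k_4][k_5][k_6]\\
&+[k_1+k_5][k_4+k_6][k_2][k_3]\\
&+[k_1-k_3][k_2+k_4][k_5][k_6].
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
There are $A$ positive crossings and $B+1$ shaded regions, so $s(D)=A-B$. Put $\delta=q-q^{-1}$ and
\[
R=\begin{bmatrix}q&x\\0&q^{-1}\end{bmatrix},\qquad
L=\begin{bmatrix}q&0\\1&q^{-1}\end{bmatrix},\qquad
F(x)=\operatorname{tr}(R^{k_1}L^{k_2}R^{k_3}L^{k_4}R^{k_5}L^{k_6}).
\]
The Alexander polynomial of a closed $3$-braid with reduced Burau matrix $X$ is $\det(I-X)/(1+t+t^2)$, up to a unit \cite{Bi}. At $t=-q^2$, the Burau matrices of $\sigma_1$ and $\sigma_2^{-1}$ are simultaneously conjugate to $qR$ and $q^{-1}L$ with $x=1$. Therefore
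\[
\Gamma(D)=\frac{F(1)-q^{A-B}-q^{B-A}}{1+\delta^2}.
\]
No unit is missing, as both sides are symmetric and are positive at $q=1$.

At $x=-\delta^2$, the vector $(\delta,1)^{\mathsf T}$ is an eigenvector of $R$ with eigenvalue $q^{-1}$ and of $L$ with eigenvalue $q$. So $F(-\delta^2)=q^{A-B}+q^{B-A}$, and $\Gamma(D)$ is the value at $x=1$ of the polynomial $(F(x)-F(-\delta^2))/(x+\delta^2)$. Write $F=F_0+F_1x+F_2x^2+F_3x^3$. Since $F_0=q^{A+B}+q^{-A-B}$, this quotient has constant term $[A][B]$. Reading its other two coefficients from the top gives
\[
\Gamma(D)=[A][B]+(F_2-\delta^2F_3)+F_3.
\]

The non-zero off-diagonal entries of $R^k$ and $L^k$ are $x[k]$ and $[k]$. Hence $F_3=\Pi$, where $\Pi=[k_1]\cdots[k_6]$. A term of $F_2$ uses diagonal entries at two cyclically adjacent factors $j,j+1$ and off-diagonal entries elsewhere. The diagonal entries are the upper ones if $j$ is odd and the lower ones if $j$ is even. Set
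\[
y_j=\frac{q^{k_j}+q^{-k_j}}{2[k_j]},\qquad\text{so that}\qquad \frac{q^{\pm k_j}}{[k_j]}=y_j\pm\frac\delta2.
\]
Each $y_j$ occurs once with each sign, so the terms linear in $\delta$ cancel. With indices modulo $6$, we get $F_2=\Pi\,(\sum_jy_jy_{j+1}+\frac32\delta^2)$. Regrouping,
\begin{align*}
\frac{\Gamma(D)-[A][B]}{\Pi}&=\sum_{j=1}^6y_jy_{j+1}+\frac{\delta^2}{2}+1\\
&=\Big(2y_1y_2+\frac{\delta^2}2+1\Big)+(y_1+y_5)(y_4+y_6)+(y_3-y_1)(y_2+y_4).
\end{align*}
Equation~\eqref{eq:identity} now follows from $y_j\pm y_l=[k_l\pm k_j]/([k_j][k_l])$ and
\begin{align*}
[k_1][k_2]\Big(2y_1y_2+\frac{\delta^2}2+1\Big)&=q^{k_1+k_2}+q^{-k_1-k_2}+[k_1][k_2]\\
&=[k_1+k_2+1]+[k_1-1][k_2-1].\qedhere
\end{align*}
\end{proof}

\begin{example}
The exponents $(2,2,1,1,1,1)$ give the knot $8_{17}$. Equation~\eqref{eq:identity} reads $[4]^2+[5]+[1]+[3][2]^2+[3]$, which agrees with Example~\ref{ex:817}.
\end{example}

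Condition (F) for closed $3$-braids with few syllables was studied in \cite{AC}. We need (HM) as well, and the identity gives both.

\begin{lemma}\label{lem:K4}
Every alternating diagram with Tait graph $K_4$ is stable.
\end{lemma}

\begin{proof}
We may draw the diagram on three mutually orthogonal great circles. However they are oriented, all three wind positively about the sum of their oriented unit normals. So the diagram is an alternating closed $3$-braid with six crossings and no bigons. Up to mirror image, it is the closure of $(\sigma_1\sigma_2^{-1})^3$, and its twistings are the closed braids of Proposition~\ref{prop:identity} with $k_j\ge0$.

If some $k_j$ is zero, we have a twisting of a diagram with five crossings, and Corollary~\ref{cor:sp} applies. So let all $k_j\ge1$. After a cyclic shift we may assume that $k_1\ge k_3$.

Expand the parenthesis in Equation~\eqref{eq:identity}. Each of the five resulting products is either zero or a positive combination of $q$-integers whose support is a range. The first, $[A][B]$, has support
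\[
J=\{|A-B|+1,\ |A-B|+3,\ \ldots,\ A+B-1\},
\]
which contains $|s|+1$. All the supports have the same parity, so it remains to check that their union has no gap.

When non-zero, the second, third and fourth products have largest indices $A+B-3$, $A+B-7$ and $A+B-3$. As $A,B\ge3$, these are at least $|A-B|-1$. So these supports meet $J$ or are adjacent to it.

The fifth product, when non-zero, has largest index $A+B-2k_3-3$. Now $[k_1+k_5-k_3+1]$ occurs in $[k_1+k_5][k_3]$. Multiplying by $[k_4+k_6][k_2]$ shows that $[A+B-2k_3-1]$ occurs in the fourth product. So the fifth support meets the fourth or is adjacent to it.
\end{proof}

To pass from diagrams to links, we use the description of the algebraic part of an alternating link by Menasco and Thistlethwaite (\cite{Me}, \cite{Th}), in the following form. If a reduced alternating diagram of a prime non-split arborescent link is decomposed along circles meeting it in four points, then the only basic polyhedra that arise are Conway's $1^*$ and $6^*$. That is, its Tait graph is built by $2$-sums from cycles, sets of parallel edges and copies of $K_4$.

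\begin{thm}\label{thm:arb}
Every prime non-split alternating arborescent link, with any orientation, satisfies \textup{(F)} and \textup{(HM)}. More generally, so does every link with a connected alternating diagram whose Tait graph does not have the wheel with four spokes as a minor.
\end{thm}

\begin{proof}
By Tutte's wheel theorem \cite{Tu}, every simple $3$-connected graph other than $K_4$ has the wheel with four spokes as a minor. The second statement thus follows from Theorem~\ref{thm:reduction} and Lemma~\ref{lem:K4}.

A simple $3$-connected minor of a $2$-sum is a minor of one of the summands. So the Tait graphs described above do not have this wheel as a minor, and the first statement follows from the second.
\end{proof}

\section{Comments and Further Directions}

\begin{itemize}
\item \textbf{The general case:} Take $\mathcal G$ to be the family of all planar graphs in Theorem~\ref{thm:reduction}. Conjecture~\ref{conj:main} is then equivalent to its restriction to twistings of diagrams whose Tait graph is the graph of a convex polyhedron. The first graph that we have not treated is the wheel with four spokes.

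\item \textbf{Larger families:} Corollary~\ref{cor:stable} lets us mix the diagrams of Theorem~\ref{thm:arb} with special alternating diagrams, whose polyhedra can be arbitrarily large. Conjecture~\ref{conj:main} holds for every diagram that can be broken into diagrams of these two kinds by repeatedly taking parts.

\item \textbf{Log-concavity:} Stoimenow \cite{St} conjectured that the sequence $a_0,\ldots,a_d$ is always log-concave. Our argument does not give this, even for arborescent links, since log-concavity is not preserved by the sums in Equation~\eqref{eq:I} and Lemma~\ref{lem:cone}.
\end{itemize}

\end{document}
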